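# Network Information Flow with Correlated Sources under a Deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $M+1$ nodes be joined by independent discrete memoryless channels, and let each node observe one component of a correlated memoryless source. After $n$ time slots, node $0$ must reproduce $k$ samples of every source, with error probability at most $\varepsilon$. By theorems of Han and of Barros and Servetto, the best ratio $k/n$ tends to*
$$\rho=\min_S\ \frac{\sum_{i\in S,\,j\notin S}C_{ij}}{H(U_S|U_{S^c})}.$$
*We study the shortfall $\rho n-k$, and show that the square-root law of point-to-point communication fails in networks. If a noisy link without feedback feeds a relay lying between two bottleneck cuts of equal capacity, then the smallest shortfall over all causal codes is*
$$\Theta\big(n^{2/3}\log^{1/3}(n/\varepsilon)\big),$$
*uniformly from constant to exponentially small $\varepsilon$. The error exponent therefore vanishes as the cube of the gap to $\rho$. Two identical binary symmetric channels in tandem already behave this way, and no network behaves worse. We also prove that the square-root law returns when there is no such relay and, up to a logarithm, when its incoming links lie on directed cycles.*

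## I. Introduction

### A. The Reachback Problem with a Deadline

In the sensor reachback problem of Barros and Servetto [1], nodes holding correlated measurements cooperate to deliver all of them to a sink. The links are independent discrete memoryless channels (DMCs). The main theorem of [1] locates the threshold for reliable delivery: the conditional entropy behind each cut must be below the capacity of that cut.

We ask how closely this threshold can be approached in $n$ time slots. Our model has three features.

- *One clock.* All links operate during the same $n$ slots, so time spent waiting at a relay counts.
- *Arbitrary causal codes.* A node may react to each received symbol, and is never required to decode. The graph may have cycles.
- *Stored measurements.* The source samples are available when transmission begins.

### B. The Cost of a Layered Architecture

The architecture proposed in [1] turns each link into a noiseless packet pipe. With packets lasting $m$ slots, filling the pipeline costs about $m$ slots. Protecting each of the $n/m$ packets costs about $\sqrt{m\log(n/\varepsilon)}$ more. The best $m$ gives a total loss of order $n^{2/3}\log^{1/3}(n/\varepsilon)$.

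For fixed $\varepsilon$, cut-set arguments account for a loss of order at most $\sqrt n$. One might hope to recover the difference by forwarding lists, hashes or soft information. We prove that, for a large class of networks, no such method improves the order of the loss.

### C. Related Work

*1) Correlated Sources over Networks of DMCs:* The limit $\rho$ is due to Han [2] and, for general block encoders, to Barros and Servetto [1]. Han [3] extended it to several sinks and ergodic sources. Ho et al. [5] gave error exponents for noiseless networks, building on the random coding of [4]. For independent messages, strong converses were proved by Fong and Tan [6]; see also [7].

*2) Finite Blocklengths and Relays:* The $\sqrt n$ correction is known for a single channel [8] and for Slepian–Wolf coding [9]. The work closest to ours is that of Bradford and Laneman [10] and Tan [11] on relay error exponents. Take a tandem of two identical binary symmetric channels, at a rate $\delta$ below capacity. Their decode-and-forward bounds give an exponent of order $\delta^3$, while the cut-set converse in [11] is of order $\delta^2$. We close this gap.

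Ling and Scarlett [12] proved that the one-hop and two-hop exponents agree in the limit of zero rate. Our result shows that they have different orders near capacity. Second-order bounds for Gaussian degraded relay channels appear in [13]. Line networks with stop feedback are studied in [14], under a different accounting of delay. Delay in packet erasure networks is studied in [15]; there, unlike here, coding coefficients travel for free.

*3) Techniques:* Our converse exploits the tension between the information and the noise that a relay forwards. This tension also underlies the first-order relay bounds of [16], [17]. Lemma 7 is a finite-length argument in the spirit of the area theorem [18]. The variable-length codes in Lemma 3 are the stop-feedback codes of [19].

### D. Main Contributions and Organization of the Paper

Our contributions are parts (b) and (c) of Theorem 1:

- A converse of order $n^{2/3}\log^{1/3}(n/\varepsilon)$, valid for all causal codes and matched by a layered code. To our knowledge, it is new even for two binary symmetric channels in tandem.
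- Conditions on the cuts and cycles of a network under which the loss has square-root order, for arbitrary correlated sources.

Parts (a) and (d) adapt known arguments, and supply the matching bounds.

Section II states the theorem, proves achievability and treats special cases. Section III draws consequences for design, and Section IV concludes. The converse is proved in the Appendix.

## II. A Coding Theorem for Information Flow under a Deadline

### A. Formal Definitions and Statement of the Main Theorem

Alphabets are finite and logarithms are natural. The nodes are $0,\dots,M$, and $\mathcal E$ is the set of directed links. A link $f=(i,j)$, with tail $i$ and head $j$, is a DMC $W_f$ of capacity $C_f>0$. The links are independent. Node $i$ holds $U_i^k$, where the $k$ samples of $(U_0,\dots,U_M)$ are i.i.d.

A *$(k,n)$ code* consists of:

- for each link $(i,j)$ and slot $t\le n$, an encoder that maps $U_i^k$ and the symbols received by $i$ before slot $t$ to a channel input;
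- a decoder that maps $U_0^k$ and all symbols received by node $0$ to an estimate of $(U_1^k,\dots,U_M^k)$.

Let $k^*(n,\varepsilon)$ be the largest $k$ for which some code has block error probability at most $\varepsilon$.

A *cut* is a set $S\subseteq\{1,\dots,M\}$. Let $C(S)$ be the total capacity of the links leaving $S$. Let $H(S)=H(U_S|U_{S^c})$, which is nondecreasing in $S$. Define
$$\rho=\min_{S:\,H(S)>0}\frac{C(S)}{H(S)},\qquad \Delta(n,\varepsilon)=\rho n-k^*(n,\varepsilon),$$
and assume $0<\rho<\infty$. A cut is *tight* if it attains this minimum.

We use the following facts about a DMC whose unreachable outputs have been deleted [20, Sec. 4.5]. All capacity-achieving inputs induce the same output law $Q_f$, which is positive. Moreover $D(W_f(\cdot|x)\|Q_f)\le C_f$ for every $x$, with equality on the support of any capacity-achieving input. Put
$$\imath_f(x,y)=\log\frac{W_f(y|x)}{Q_f(y)},\qquad v_f(x)=\operatorname{Var}[\imath_f(x,Y)\mid X=x].$$
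Let $P_f$ minimize $\sum_xP(x)v_f(x)$ among capacity-achieving inputs, and call the minimum $V_f$.

Three properties of a link $f=(i,j)$ enter the theorem.

- It is *dispersive* if $V_f>0$. Noisy binary symmetric and erasure channels are dispersive.
- It is *critical* if there are cuts $S\subset T$ with $S$ tight, $C(T)=C(S)$, $i\in S$ and $j\in T\setminus S$.
- A critical link is *unaided* if $S$ and $T$ can be chosen so that no directed walk starts at $j$, visits $S$, and ends in $T\setminus S$.

Write $L=\log(n/\varepsilon)$ and $L_0=\log(2/\varepsilon)$.

**Theorem 1.** *Fix the network, the sources and $\varepsilon_0<1$. There are constants $c,K>0$ such that the following hold for all large $n$ and all $\varepsilon\in[e^{-n},\varepsilon_0]$.*

*(a) In every network, $-K\sqrt n\le\Delta(n,\varepsilon)\le Kn^{2/3}L^{1/3}$.*

*(b) If some critical link is dispersive and unaided, then $\Delta(n,\varepsilon)\ge c\,n^{2/3}L^{1/3}$.*

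*(c) If every dispersive critical link lies on a directed cycle, then $\Delta(n,\varepsilon)\le K\sqrt{nL}$. If there is no critical link, then $\Delta(n,\varepsilon)\le K\sqrt{nL_0}$.*

*(d) If a dispersive link leaves a tight cut, then $\Delta(n,\varepsilon)\ge c\sqrt{nL_0}-K\sqrt n$.*

The cut condition of [1] reads $\rho>1$, so part (a) recovers its threshold.

In the proofs, $c$ and $K$ denote positive constants that may change from line to line. We may assume $L\le c_0n$, for a constant $c_0$ as small as we wish. Indeed, for larger $L$ the upper bounds follow from $\Delta\le\rho n$, and the lower bounds follow from monotonicity in $\varepsilon$.

We use Hoeffding's inequality in its maximal form: a supermartingale with bounded increments, started at $0$, reaches $x>0$ within $t$ steps with probability at most $e^{-cx^2/t}$.

### B. Achievability Proof

*1) Mechanics of the Coding Strategy:* A *packet* on a link has a release time $a$, a deadline $b$ with $0\le a<b\le n$, and a size, which is the logarithm of its number of values. The tail chooses its value after slot $a$, and the head must know it after slot $b$.

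A *schedule* is a list of packets for each link. It is *feasible* if some protocol delivers all packets with probability at least $1-\varepsilon/2$, whatever their values. We allow common randomness, which is fixed at its best realization at the end.

Each packet value will be an independent, uniformly random function of the tail's source block and of the packets due at the tail by the release time. This is random binning as in [3]–[5].

A *timing* is a vector $\tau\in\{0,\dots,n,\infty\}^{M+1}$ with $\tau_0=\infty$ and $H(S_0)>0$, where $S_t=\{i:\tau_i\le t\}$. A packet on $(i,j)$ is *counted* if $\tau_i\le a$ and $b<\tau_j$. Let $R(\tau)$ be the total size of the counted packets.

*2) Analysis of the Probability of Error:*

**Lemma 1.** *If a feasible schedule satisfies $R(\tau)\ge n\rho H(S_0)-\xi$ for every timing, where $\xi\ge0$, then $\Delta\le K(\xi+\sqrt{nL_0})$.*

*Proof.* Let $\Gamma=K\sqrt{nL_0}$. Take the largest $k$ such that $kH(S)\le n\rho H(S)-\xi-2\Gamma$ whenever $H(S)>0$. If $k\le0$ there is nothing to prove.

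Call a source block $u$ typical if $p(u)>0$ and $-\log p(u_S|u_{S^c})\le kH(S)+\Gamma$ for all cuts. By Hoeffding's inequality, the true block is atypical with probability at most $\varepsilon/4$. The sink looks for a unique typical block consistent with its own source and its packets.

Fix typical blocks $u\ne u'$ with $u_0=u_0'$, and run the packet network on both without link errors. Let $\tau_i$ be the first time at which node $i$ has different data in the two runs. Then $S_0=\{i:u_i\ne u_i'\}$. We have $H(S_0)>0$, because both blocks have positive probability. The sink confuses them only if $\tau_0=\infty$.

If a given timing $\tau$ occurs, every counted packet has different arguments but equal values in the two runs. Revealing the random functions in order of release shows that this has probability at most $e^{-R(\tau)}$.

At most $e^{kH(S_0)+\Gamma}$ typical blocks agree with $u$ outside $S_0$, and there are at most $(n+2)^M$ timings. So confusion has probability at most $(n+2)^Me^{-\Gamma}\le\varepsilon/4$. Link errors add at most $\varepsilon/2$. ∎

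The links use random tree codes with threshold decoding. Their analysis rests on the identity
$$\sum_xP_f(x)e^{\imath_f(x,y)}=1\quad\text{for every }y.\tag{1}$$

**Lemma 2.** *Consider $\ell$ consecutive uses of $f$, and let $0<\delta\le1/2$. Reserve the last $g=\lceil K\sqrt{\ell\log(1/\delta)}\rceil$ uses as a guard, and cut the others, if any, into consecutive pieces. At the start of each piece, of length $\mu$ say, release a packet of size $\log\lfloor e^{\mu C_f}\rfloor\ge\mu C_f-1$.*

*All these packets can be delivered by the last use, with probability at least $1-\delta$. If $f$ is not dispersive, $g=\lceil K\log(\ell/\delta)\rceil$ suffices.*

*Proof.* Assume $g<\ell$. For each piece, draw an independent i.i.d. $P_f$ word for every possible history of packet values up to that piece. Extend the words of the last piece through the guard.

Accept a sequence of values if, from the start of each piece, its information density summed over the remaining $s$ uses is at least $sC_f-x$. With $x$ a suitable multiple of $\sqrt{\ell\log(1/\delta)}$, the true sequence is rejected with probability at most $\delta/2$. If $f$ is not dispersive, then $\imath_f=C_f$ almost surely and we take $x=0$.

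At most $e^{(s-g)C_f}$ sequences first differ from the true one at the piece with $s$ uses remaining. By (1) and Markov's inequality, each is accepted with probability at most $e^{-sC_f+x}$. The total is at most $\ell e^{x-gC_f}\le\delta/2$, when the constant in $g$ is large. ∎

*3) Packets of Equal Length:* For a timing $\tau$ and a link $f=(i,j)$, put $\ell_f=(\min(\tau_j,n)-\tau_i)^+$. Then
$$\sum_fC_f\ell_f=\sum_{t=0}^{n-1}C(S_t),\qquad C(S_t)\ge\rho H(S_t)\ge\rho H(S_0).\tag{2}$$

In a *uniform* schedule, packet $p$ has release time $(p-1)m$ and deadline $pm+d$. Packets due after slot $n$ are omitted. At least $(\ell_f-d)/m-3$ packets on $f$ are counted. If each has size at least $mr-s$, with $0\le r\le C_f$ and $s\ge0$, then $f$ contributes to $R(\tau)$ at least
$$r\ell_f-K(m+d+ns/m).\tag{3}$$

Take $m=\lceil n^{2/3}L^{1/3}\rceil$ and $d=0$. Send every packet by Lemma 2, with one piece and $\delta=e^{-2L}$. This is feasible, with $r=C_f$ and $s=K\sqrt{mL}$. Now (2), (3) and Lemma 1 give the upper bound in (a).

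*4) A Schedule for Part (c):* Let $m=\lceil\sqrt{nL}\rceil$, or $m=\lceil\sqrt{nL_0}\rceil$ if there is no critical link. Let $2\gamma$ be the least positive value of $C(S)-\rho H(S')$ over cuts $S'\subseteq S$. Fix $\lambda\in(0,1/2]$ with $2\lambda\sum_fC_f\le\gamma$. A common delay $d\le Km$ is chosen in Lemma 3. There are four kinds of links.

- *Slack links* leave no tight cut. They use the uniform schedule and Lemma 2 with $\delta=e^{-2L}$. Since $L/m$ is small, their packets have size at least $mr_f$, where $r_f=(C_f-\gamma/|\mathcal E|)^+$. For all other links put $r_f=C_f$.
- *Nondispersive critical links* do the same, with packets of size at least $mC_f-KL$.
- *Dispersive critical links* use the uniform schedule, with packets of size $\log\lfloor e^{mC_f}\rfloor$.
- *Ordinary links* are the rest. They use intervals with endpoints $t_0=0$ and $t_{p+1}=t_p+\lceil m+\lambda\min(t_p,n-t_p)\rceil$. On an interval of length $\ell$ they apply Lemma 2 with $\delta=\varepsilon\ell/(4|\mathcal E|n)$, using as few pieces of length at most $m$ as possible. The deadline is $t_{p+1}+d$, and intervals due after slot $n$ are omitted.

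**Lemma 3.** *If every dispersive critical link lies on a directed cycle, this schedule is feasible for some $d\le Km$.*

*Proof.* The codes from Lemma 2 fail with total probability at most $\varepsilon/4+|\mathcal E|ne^{-2L}$. Let $\mathcal E_*$ be the set of dispersive critical links. If it is empty, take $d=0$. Otherwise, fix a return path for each member.

*Acknowledgments.* Divide time into frames, each having one subframe of $w=\lceil KL\rceil$ slots per member of $\mathcal E_*$. For every link $f$ and every subframe, draw an independent flag word from $P_f^w$. A node passes on an acknowledgment by sending the flag word in the appropriate subframe of the next frame. The data on that link pause meanwhile. All other subframes carry data.

The receiver declares a flag if the flag word has information density at least $wC_f/2$ with the received word. A miss has probability at most $e^{-cw}$. By (1), a false alarm has probability at most $e^{-wC_f/2}$. Both are at most $e^{-2L}$ for large $K$. We may thus analyze the run in which all flag decisions are correct. An acknowledgment then takes a known number of frames, and $O(L)$ slots.

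*Data.* A link $f\in\mathcal E_*$ serves its packets in order, as early as possible. For each packet it sends an unending i.i.d. $P_f$ codeword from a fresh codebook. The head decides on the first codeword whose information density reaches $mC_f+2L$, and sends an acknowledgment. Service ends when this arrives, at a time known to both ends.

By (1), the exponential of the information density of a wrong codeword is a nonnegative martingale of mean one. The maximal inequality and a union bound give error probability at most $e^{-2L}$ per packet.

*Delay.* There are $O(n/m)$ acknowledgments, so each link pauses for $O(nL/m)=O(m)$ slots in all. This bounds the added delay on links outside $\mathcal E_*$.

On $f\in\mathcal E_*$, let $\sigma_p$ be the number of symbols that the true codeword of packet $p$ needs to reach the threshold. Up to that time its information density is at most $mC_f+3L$. Take $h\le n/m$ consecutive packets, and concatenate their first $\sigma_p$ information density terms, continuing with fresh terms afterwards. The $\sigma_p$ are stopping times, so the resulting sequence is i.i.d. with mean $C_f$.

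Let $s=(h+K)m$, with $K$ a large integer. If $\sum\sigma_p>s$, the first $s$ terms sum to at most
$$h(mC_f+3L)\le sC_f-(KC_f-3)m.$$
For small $c_0$ we have $s\le2n$, so this has probability at most $e^{-4L}$. We exclude this event for all of the at most $n^2$ runs of consecutive packets.

Suppose packet $p$ belongs to a busy period that began at the release of packet $p'$. Its service ends by time
$$(p'-1)m+(p-p'+1)(m+O(L))+O(m)=pm+O(m).$$
So some $d\le Km$ meets all deadlines. The total failure probability is at most $\varepsilon/4+K(ne^{-2L}+n^2e^{-4L})\le\varepsilon/2$. ∎

It remains to bound $R(\tau)$. By (3), each link with a uniform schedule contributes at least $r_f\ell_f-Km$. For an ordinary link $f=(i,j)$, put $b=\min(\tau_j,n)$. Its losses are as follows.

- *Guards.* Only $O(1/\lambda)$ intervals have length in any range $(n2^{-s-1},n2^{-s}]$. The guards therefore total at most $K\sum_{s\ge0}\sqrt{n2^{-s}(s+L_0)}\le Km$ slots.
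- *Rounding and the start.* Rounding costs $O(n/m)=O(m)$. The piece that straddles $\tau_i$ costs $O(m)$.
- *The end.* Suppose the first interval with deadline at least $b$ starts at $t_p<b$. Then $b-t_p\le m+d+1+\lambda\min(b,n-b)+\lambda(b-t_p)$. Hence $b-t_p\le Km+2\lambda\min(b,n-b)$.

So $f$ contributes at least $C_f\ell_f-Km-2\lambda C_f\min(b,n-b)$. The last term can be dropped if $\ell_f=0$.

Let $\nu$ be the number of $t\in\{0,\dots,n-1\}$ with $C(S_t)>\rho H(S_0)$. At the other times $S_t$ is tight, so no slack link leaves it. By the choice of $\gamma$,
$$\sum_fr_f\ell_f\ge n\rho H(S_0)+\gamma\nu.$$

We claim that $\nu\ge\min(b,n-b)$ for each ordinary link with $\ell_f>0$. Otherwise $b=\tau_j<n$, and there are $t<b\le t'$ such that $S=S_t$ and $T=S_{t'}$ both have capacity $\rho H(S_0)$. These cuts are tight, with $H(S)=H(T)$, $i,j\in T$ and $j\notin S$.

Let $S'$ be a tight cut that $f$ leaves. The function $C-\rho H$ is nonnegative. It is submodular, because cut capacity is submodular and $H(S)=H(U_0,\dots,U_M)-H(U_{S^c})$ is supermodular. Its zeros are therefore closed under unions and intersections, and $S''=S\cup(S'\cap T)$ is a zero.

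Since $S\subseteq S''\subseteq T$, we get $H(S'')=H(T)$, and thus $C(S'')=C(T)$. But $i\in S''$ and $j\in T\setminus S''$. This makes $f$ critical, a contradiction.

The claim and the choice of $\lambda$ give $R(\tau)\ge n\rho H(S_0)-Km$. Lemma 1 completes the proof of (c). ∎

### C. Converse Proof

The Appendix proves all the lower bounds. Here we describe the idea behind (b).

Suppose that a code wastes at most $\eta$ nats of the capacity of the cuts $S$ and $T$. The nodes between them can then hold back only $O(\eta)$ nats, and can forward only $O(\eta)$ nats of noise. We show that this forces a form of decoding. At every time, all but $O(\eta)$ of the past inputs of the critical link can be recovered from what has crossed $S$.

Now divide time into windows of length $m$, a large multiple of $\eta$. In most windows, recovery fails with probability at most $e^{-cL}$. It would therefore still work on a channel whose capacity is smaller by about $\sqrt{L/m}$. We show that this robustness costs about $\sqrt{mL}$ nats per window. Adding over windows gives $(n/m)\sqrt{mL}=O(m)$, which is the bound in (b).

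### D. Special Cases

*1) Networks with a Complete Dichotomy:* Either (b) or (c) applies in each of the following classes.

- No link enters a tight cut. Then every critical link is unaided.
- Every link lies on a directed cycle.
- There are three nodes. A critical link must then join nodes $1$ and $2$, and it is unaided exactly when it lies on no cycle.

*2) Two Channels in Tandem:*

**Corollary 1.** *Let node $1$ send uniform bits to node $0$ over dispersive links $(1,2)$ and $(2,0)$ of equal capacity $C$. For each fixed $\varepsilon\in(0,1)$,*
$$k^*(n,\varepsilon)\log2=nC-\Theta\big(n^{2/3}(\log n)^{1/3}\big).$$
*Adding a link $(2,1)$ or $(0,1)$ of any positive capacity reduces the loss to $O(\sqrt{n\log n})$. If instead the two capacities differ, the loss relative to the smaller one is $O(\sqrt n)$.*

This is Theorem 1 with $S=\{1\}$ and $T=\{1,2\}$.

*3) Error Exponents:* Let $\varepsilon^*(k,n)$ be the least error probability of a $(k,n)$ code. It is nondecreasing in $k$, since surplus samples can be frozen at their best value. Let $E(r)$ be either the lower or the upper limit of $-\frac1n\log\varepsilon^*(\lceil rn\rceil,n)$.

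**Corollary 2.** *As $r\uparrow\rho$, we have $E(r)=\Theta((\rho-r)^3)$ under the hypothesis of (b). We have $E(r)=\Theta((\rho-r)^2)$ when the hypotheses of (c) and (d) hold.*

*Proof.* Put $\varepsilon=e^{-nx}$ with $0<x\le1$. For large $n$, the ratio $\Delta/n$ lies between constant multiples of $x^{1/3}$ in the first case, and of $x^{1/2}$ in the second. Invert these relations. ∎

*4) A Critical Link that Receives Help:* It is natural to guess that (b) holds for every dispersive critical link that lies on no cycle. This is false, even in acyclic networks.

Let node $1$ hold uniform bits, and let the other sources be constant. Let $(1,2)$ be a quaternary erasure channel with erasure probability $1/2$, whose capacity is one bit. Add the following noiseless links.

| Link | $(1,3)$ | $(2,3)$ | $(2,4)$ | $(3,4)$ | $(4,0)$ |
|---|---|---|---|---|---|
| Bits per slot | 3 | 1 | 3 | 2 | 3 |

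Then $\rho=3$, and the tight cuts are $\{1,3\}$ and $\{1,2,3,4\}$. So $(1,2)$ is critical.

In each slot, node $1$ sends three new bits to node $3$, and the first two of them to node $2$. Node $2$ copies its output to node $4$, and reports erasures to node $3$. Node $3$ queues the third bit for node $4$, together with the other two if they were erased.

This queue receives one or three bits per slot with equal probability, and serves two. By Hoeffding's inequality, its length stays below $K\sqrt{nL_0}$ with probability at least $1-\varepsilon$. Node $4$ knows the erasure pattern, so it can forward all bits in order after a fixed delay of that order. Hence $\Delta\le K\sqrt{nL_0}$.

## III. Engineering Implications of Theorem 1

### A. Layering and Packet Length

Under the hypothesis of (b), the code of Section II-B.3 has the optimal order of loss. It decodes at every hop, and it separates channel coding from source and network coding. The layering advocated in [1] is therefore order-optimal for these networks, with packets lasting about $n^{2/3}L^{1/3}$ slots.

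### B. Provisioning and Acknowledgments

Critical links arise in a chain of identical radios. They also arise when the links around a pure relay receive exactly the capacity that their traffic needs. In case (b), operating within $\delta$ of $\rho$ requires a deadline of order $\delta^{-3}\log(1/(\delta\varepsilon))$.

Once every dispersive critical link has a return path, a deadline of order $\delta^{-2}\log(1/(\delta\varepsilon))$ suffices. The return paths may be noisy, and may share links that are already fully loaded.

## IV. Conclusions

### A. Summary

The largest possible loss in a network of DMCs with correlated sources has order exactly $n^{2/3}\log^{1/3}(n/\varepsilon)$. A single unaided dispersive critical link forces this loss. Without critical links, or with return paths for them, the loss has square-root order up to a logarithm.

### B. Future Work

Three questions remain open here. First, we determine the order in (b), but not its constant. Second, for fixed $\varepsilon$ we do not know whether the factor $\sqrt{\log n}$ in (c) is needed. Third, Theorem 1 does not classify every network. It leaves those in which no dispersive critical link is unaided, but one of them lies on no cycle. Section II-D.4 shows that the loss there can be as small as $O(\sqrt n)$.

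## Appendix: Converse Proof for Theorem 1

### A. Preliminaries

We may assume that distinct inputs of a link have distinct output laws, since duplicates can be merged. Represent each channel use by an independent random map from inputs to outputs, called its *noise*.

Fix cuts $S\subseteq T$ with $H(S)>0$ and $C(S)=C(T)=C$. Fix also a set $\mathcal D$ of nodes, possibly empty, that is disjoint from $T\setminus S$ and that no link leaves. Define the following sets of links.

- $F$ consists of the links leaving $S$ with head in $\mathcal D$. These also leave $T$.
- $O$ consists of the other links leaving $S$.
- $B$ consists of the other links leaving $T$.
- $A=O\setminus B$ consists of the links from $S$ to $T\setminus S$.

The sets $O$ and $B$ have the same total capacity, which we call $C'$. Put $\kappa_t=nC-tC'$.

Let $U=U_S^k$. Let $\Omega$ consist of $U_{S^c}^k$ and the noise of all links outside $A\cup B\cup F$. Write $\mathbf Y^t$ and $\mathbf Z^t$ for the outputs of $A$ and $B$ up to slot $t$. Induction on time gives three facts.

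1. The inputs of $A\cup B$ are determined by $\Omega$, $U$ and the earlier outputs of $A\cup B$. This holds because their tails lie outside $\mathcal D$.
2. The inputs of $B\setminus O$ are determined by the same data without $U$. This holds because the nodes outside $S\cup\mathcal D$ hear from the other nodes only through $O$.
3. The sink's estimate is determined by $\Omega$ and the outputs of $B\cup F$.

For a set $\mathcal G$ of links, define
$$\Lambda_{\mathcal G}(a,b]=\sum_{f\in\mathcal G}\ \sum_{a<s\le b}\big(\imath_f(X_{f,s},Y_{f,s})-C_f\big).$$
As a function of $b$, this is a supermartingale with bounded increments.

**Lemma 4.** *If $\mathcal L$ is a list of at most $N$ values determined by $(\Omega,\mathbf Y^t,\mathbf Z^t)$, then*
$$\Pr\big[U\in\mathcal L,\ p(U|\Omega)\le e^{-\alpha},\ \Lambda_O(0,t]\le x\big]\le Ne^{-\alpha+tC'+x}.$$

*Proof.* Given $\Omega=\omega$, the probability of $(u,\mathbf y^t,\mathbf z^t)$ is $p(u|\omega)$ times the transition probabilities on $O$ and on $B\setminus O$. On the stated event, it is at most $e^{-\alpha+tC'+x}$ times
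$$\prod_{s\le t}\ \prod_{f\in O}Q_f(y_{f,s})\prod_{f\in B\setminus O}W_f(y_{f,s}|x_{f,s}).$$
By fact 2, this is a probability law for $(\mathbf y^t,\mathbf z^t)$ that does not involve $u$. Sum over $u\in\mathcal L$, and then over the outputs. ∎

The next lemma shows that an efficient code must allow approximate decoding. We write $d_H$ for Hamming distance.

**Lemma 5.** *Let $f_*\in A$ and $0<\eta<nC$. Consider a code with error probability at most $\varepsilon$ and $kH(S)\ge nC-\eta$. There are lists $\mathcal L_t(\Omega,\mathbf Z^t)$ of size at most $e^{\kappa_t+3\eta}$, and estimates $\varphi_t(\Omega,\mathbf Y^t,\mathbf Z^t)$, such that*
$$p(U|\Omega)\le e^{-nC+2\eta},\qquad U\in\mathcal L_t,\qquad d_H(X_{f_*}^t,\varphi_t)\le K_1\eta\tag{4}$$
*holds for all $1\le t\le n$ with probability at least $1-\varepsilon-Kn^2(e^{-c\eta^2/n}+e^{-\eta})$. The constant $K_1\ge1$ depends only on $W_{f_*}$.*

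*Proof.* We discard the error event and a number of unlikely events.

*Step 1: concentration.* The variable $-\log p(U|\Omega)$ is a sum of $k$ bounded nonnegative i.i.d. terms of mean $H(S)$. Apply Hoeffding's inequality to the first $\lceil(nC-\eta)/H(S)\rceil$ of them, and to each $\Lambda_{\mathcal G}$. Outside an event of probability at most $Kn^2e^{-c\eta^2/n}$, the first inequality in (4) holds, and $\Lambda_{\mathcal G}(a,b]\le\eta$ for all $\mathcal G,a,b$.

*Step 2: the lists.* A *completion* of $\mathbf z^t$ specifies the outputs of $B$ after slot $t$ and all outputs of $F$. Give completions the product law $Q$ formed from the $Q_f$. Let $\mathcal L_t$ contain each $u$ such that the completions on which the sink's estimate of $U$ equals $u$ have $Q$-probability at least $e^{-\kappa_t-3\eta}$. These sets of completions are disjoint, so $|\mathcal L_t|\le e^{\kappa_t+3\eta}$.

Condition on $(\omega,u,\mathbf y^t,\mathbf z^t)$. By fact 1, the law of the remaining outputs is the product of their transition probabilities. Under Step 1, the factors for the completion multiply to at most $e^{\kappa_t+2\eta}Q$. For a fixed completion, the factors for the later outputs of $A$ sum to one. Hence correct decoding, the bounds of Step 1, and $U\notin\mathcal L_t$ occur together with probability at most $e^{-\eta}$. Discard these events.

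*Step 3: a lower bound on $\Lambda_A$.* Apply Lemma 4 with $t=n$, $\mathcal L=\mathcal L_n$, $\alpha=nC-2\eta$ and $x=-6\eta$. After discarding probability $e^{-\eta}$, we have $\Lambda_O(0,n]>-6\eta$. Therefore
$$\Lambda_A(0,t]=\Lambda_O(0,n]-\Lambda_A(t,n]-\Lambda_{O\setminus A}(0,n]\ge-8\eta.$$

*Step 4: many candidates.* Given $(\omega,\mathbf y^t,\mathbf z^t)$, each $u$ determines the inputs of $A\cup B$. Let $\mathcal N_t$ be the set of $u\in\mathcal L_t$ for which
$$p(u|\omega)\le e^{-nC+2\eta},\quad \Lambda_O(0,t]\le\eta,\quad \Lambda_B(0,t]\le\eta,\quad -8\eta\le\Lambda_A(0,t]\le\eta.$$
Outside the discarded events, $U\in\mathcal N_t$. Apply Lemma 4 to the list that equals $\mathcal N_t$ when $|\mathcal N_t|<e^{\kappa_t-4\eta}$, and is empty otherwise. This gives
$$\Pr\big[U\in\mathcal N_t,\ |\mathcal N_t|<e^{\kappa_t-4\eta}\big]\le e^{-\eta}.$$

*Step 5: most candidates are close.* Fix $\omega$ and $\mathbf z^t$. Let $w_u(\mathbf y^t)$ be the product of the transition probabilities on $A$ under $u$. Let $d(u,u')$ be the Hamming distance between the inputs of $f_*$ under $u$ and $u'$; it may depend on $\mathbf y^t$.

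Choose $b>0$ such that $\sum_y\sqrt{W_{f_*}(y|x)W_{f_*}(y|x')}\le e^{-b}$ whenever $x\ne x'$. Summing out the slots from last to first gives
$$\sum_{\mathbf y^t}\sqrt{w_uw_{u'}}\;e^{b\,d(u,u')}\le1.\tag{5}$$
For $u,u'\in\mathcal N_t$ we have $w_u\le e^{9\eta}w_{u'}$. Writing $Q(\mathbf z^t)$ for the product of the $Q_f$, we obtain
$$p(u,\mathbf y^t,\mathbf z^t|\omega)\le e^{-\kappa_t+3\eta}Q(\mathbf z^t)\,w_u\le e^{-\kappa_t+8\eta}Q(\mathbf z^t)\sqrt{w_uw_{u'}}.\tag{6}$$

Draw $U'$ uniformly from $\mathcal N_t$, and let $K_1=\max(1,19/b)$. Consider the event that $U\in\mathcal N_t$, $|\mathcal N_t|\ge e^{\kappa_t-4\eta}$ and $d(U,U')>K_1\eta$. On it, each $u'$ is drawn with probability at most $e^{-\kappa_t+4\eta}$. Sum (6) over $\mathbf y^t$ using (5), then over pairs in $\mathcal L_t$, then over $\mathbf z^t$. The probability of the event is at most
$$e^{-\kappa_t+8\eta}\cdot e^{-\kappa_t+4\eta}\cdot e^{-bK_1\eta}\cdot e^{2\kappa_t+6\eta}\le e^{-\eta}.$$

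For each $(\omega,\mathbf y^t,\mathbf z^t)$, some fixed $u'$ does at least as well as the random one. Let $\varphi_t$ be its input sequence on $f_*$, or any sequence if $\mathcal N_t$ is empty. A union bound over $t$ finishes the proof. ∎

The last two lemmas concern a single dispersive channel $W$. We drop the link subscript, and write $C_W$ for its capacity. Let $D_x=D(W(\cdot|x)\|Q)$. Put $\psi(x,y)=(\imath(x,y)-D_x)/K_0$, with $K_0$ so large that $|\psi|\le1$ wherever $W(y|x)>0$. Since $\psi$ has conditional mean zero,
$$W_\theta(y|x)=W(y|x)\big(1-\theta\psi(x,y)\big)$$
is a channel for $|\theta|\le1$. It is taken to be zero wherever $W$ is.

**Lemma 6.** *There are $a>0$ and $\theta_0\in(0,1/2]$ such that $W_\theta$ has capacity at most $C_W-a\theta$ for $0\le\theta\le\theta_0$. If an event has probability at most $q$ under $m$ possibly adaptive uses of $W$, then it has probability at most $\sqrt{qe^{m\theta^2}}$ under $W_\theta$.*

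*Proof.* Bounding relative entropy by the $\chi^2$ divergence gives $D(W_\theta(\cdot|x)\|W(\cdot|x))\le\theta^2$. Hence
$$D(W_\theta(\cdot|x)\|Q)\le\theta^2+D_x-\theta v(x)/K_0.$$
Let $P_\theta$ achieve the capacity of $W_\theta$. That capacity is at most $C_W+\theta^2-\theta\sum_xP_\theta(x)v(x)/K_0$. By continuity, every limit point of $P_\theta$ as $\theta\to0$ achieves the capacity of $W$. So $\liminf\sum_xP_\theta(x)v(x)\ge V>0$, which proves the first claim.

The likelihood ratio of $m$ uses has second moment at most $(1+\theta^2)^m$ under $W$. The second claim follows from the Cauchy–Schwarz inequality. ∎

**Lemma 7.** *There are $\beta\in(0,1/4]$ and $c>0$, depending only on $W$, with the following property. Let $(G,X^m)$ be arbitrary, and let $Y^m$ be the output of $W^m$ on input $X^m$, with noise independent of $(G,X^m)$. Suppose that some estimate satisfies*
$$\Pr\big[d_H(X^m,\varphi(G,Y^m))>\beta m\big]\le q,\qquad\text{where } e^{-\beta m}\le q\le\beta^4.$$
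*Then $I(X^m;Y^m|G)\le mC_W-c\sqrt{m\log(1/q)}$.*

*Proof.* Let $h_2$ be the binary entropy function and $\mathcal X$ the input alphabet. Choose $\beta\le\min(1/4,2\theta_0^2)$ with $h_2(2\beta)+2\beta\log|\mathcal X|\le a/2$. Put $\theta=\sqrt{\log(1/q)/(2m)}\le\theta_0$.

Let $\tilde Y^m$ be the output of $W_\theta^m$ on input $X^m$. By Lemma 6, the estimate $\varphi(G,\tilde Y^m)$ has more than $\beta m$ errors with probability at most $q^{1/4}\le\beta$. Its average symbol error probability is thus at most $2\beta$. Fano's inequality and concavity give
$$\sum_{s=1}^mH(X_s|G,\tilde Y^m)\le am/2.$$

Now observe that
$$W=\frac{1}{1+\theta}W_\theta+\frac{\theta}{1+\theta}W_{-1}.$$
Let $\Pi$ contain each position independently with probability $\theta/(1+\theta)$. We can simulate $Y^m$ from $(\tilde Y^m,\Pi,X_\Pi)$, by replacing the outputs in $\Pi$ with fresh outputs of $W_{-1}$. Therefore
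$$
\begin{aligned}
I(X^m;Y^m|G)&\le I(X^m;\tilde Y^m|G)+H(X_\Pi|G,\tilde Y^m,\Pi)\\
&\le m(C_W-a\theta)+\theta am/2\\
&=mC_W-am\theta/2.
\end{aligned}
$$
Substituting the value of $\theta$ proves the lemma. ∎

### B. Main Proof

*1) The Lower Bound in (a):* Take any cut $S$ with $H(S)>0$, and let $T=S$ and $\mathcal D=\emptyset$. Put $\Gamma=K\sqrt n$, and suppose that $kH(S)\ge nC+3\Gamma$.

As in Step 1 of Lemma 5, we have $p(U|\Omega)\le e^{-nC-2\Gamma}$ and $\Lambda_O(0,n]\le\Gamma$, except with probability $2e^{-c\Gamma^2/n}$. Apply Lemma 4 to the list containing only the sink's estimate. The probability of correct decoding is at most $2e^{-c\Gamma^2/n}+e^{-\Gamma}$, which is below $1-\varepsilon_0$ for large $K$. So every code with error probability at most $\varepsilon_0$ satisfies
$$kH(S)\le nC(S)+K\sqrt n.\tag{7}$$
Taking $S$ tight proves the bound.

*2) Part (d):* By (a), we may assume $\varepsilon<1/8$. Let a dispersive link $W$ leave the tight cut $S$. Replace it with $W_\theta$, where $\theta=\theta_0\sqrt{\log(1/(4\varepsilon))/n}$. By Lemma 6, a code with error probability at most $\varepsilon$ now has error probability at most $1/2$. Applying (7) in the new network, with $1/2$ in place of $\varepsilon_0$, gives
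$$kH(S)\le n(C(S)-a\theta)+K\sqrt n,$$
which is (d).

The constant in (7) is uniform in $\theta$. Indeed, $W_\theta\ge W/2$, and the optimal output law $Q_\theta$ satisfies $D(W_\theta(\cdot|x)\|Q_\theta)\le C_W$ for all $x$. So $Q_\theta$ is bounded away from zero, and the information densities are uniformly bounded.

*3) Part (b):* Let $f_*=(i,j)$ be dispersive, critical and unaided, with cuts $S\subset T$ as in the definition. Let $\mathcal D$ be the set of endpoints of walks that start at $j$ and visit $S$. No link leaves $\mathcal D$, and by hypothesis $\mathcal D$ is disjoint from $T\setminus S$.

The tails of $O$ lie in $S\setminus\mathcal D$, so they cannot be reached from $j$. Consequently, *the inputs of $O$ do not depend on the noise of $f_*$*.

Put $s=(n/L)^{1/3}$ and $\eta=\zeta n^{2/3}L^{1/3}=\zeta s^2L$. The small constant $\zeta$ is chosen first, and $c_0$ afterwards, so that $s$ is as large as we need. Suppose that a code has error probability at most $\varepsilon$ and $kH(S)\ge nC-\eta$. We derive a contradiction.

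Since $\eta^2/n=\zeta^2sL$, Lemma 5 shows that (4) holds for all $t$ with probability at least $1-\varepsilon-\varepsilon/n$. Take $\beta$ from Lemma 7, and set
$$m=\lceil K_1\eta/\beta\rceil,\qquad J=\lfloor n/m\rfloor.$$
Then $\eta\le m\le K\zeta s^2L$ and $J\ge n/(2m)\ge cs/\zeta$. Here and below, $c$ and $K$ do not depend on $\zeta$.

*A stopped observation.* Window $h$ consists of slots $(h-1)m+1,\dots,hm$. Let $\mathcal A_h$ be the event that (4) holds at times $m,2m,\dots,hm$, and let $\alpha_h$ be its probability. Thus $\alpha_0=1$ and $\alpha_J\ge(1-\varepsilon_0)/2$. Let $\nu$ be the largest $h\le J$ for which $\mathcal A_h$ holds.

Let $\Omega'$ consist of $\Omega$ and the noise of $B\setminus O$. By fact 2, $\Omega'$ and the outputs of $O$ up to slot $t$ determine $(\mathbf Y^t,\mathbf Z^t)$. Also $p(U|\Omega')=p(U|\Omega)$.

On $\mathcal A_{h-1}$, let $\Theta_h$ consist of the outputs of $O$ in window $h$ and the indicator of $\mathcal A_h$. Otherwise let $\Theta_h$ be blank. We bound $I(U;\Theta^J|\Omega')$ from both sides.

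*The lower bound.* For any conditional law $r$,
$$I(U;\Theta^J|\Omega')\ge\mathbb E\log\frac{r(U|\Omega',\Theta^J)}{p(U|\Omega')}.$$
Take $r=p(\cdot|\Omega')$ if $\nu=0$, and take $r$ uniform on $\mathcal L_{\nu m}$ otherwise. By (4), the logarithm is at least $\nu mC'-5\eta$. Since $\mathbb E\nu=\sum_{h=1}^J\alpha_h\ge\sum_{h=1}^J\alpha_{h-1}-1$, we get
$$I(U;\Theta^J|\Omega')\ge mC'\sum_{h=1}^J\alpha_{h-1}-mC'-5\eta.\tag{8}$$

*The upper bound.* Write $I_h$ for mutual information conditioned on $\mathcal A_{h-1}$. This event is independent of the noise of $O$ in window $h$. Let $G_h$ consist of $\Omega'$, the outputs of $O$ before window $h$, and the outputs of $O\setminus\{f_*\}$ in window $h$. Let $X_{(h)}$ and $Y_{(h)}$ be the input and output of $f_*$ in that window.

The inputs of $O$ do not depend on the noise of $f_*$. So, given $\mathcal A_{h-1}$, the noise of $f_*$ in window $h$ is independent of $(U,G_h,X_{(h)})$. Define the waste
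$$w_h=mC_{f_*}-I_h(X_{(h)};Y_{(h)}|G_h)\ge0.$$

We expand $I_h(U;\Theta_h|\Omega',\Theta^{h-1})$ by the chain rule, in three parts.

- The outputs of $O\setminus\{f_*\}$ contribute at most $C'-C_{f_*}$ per slot, because each slot has fresh noise.
- The output of $f_*$ contributes $I_h(U;Y_{(h)}|G_h)\le mC_{f_*}-w_h$, by data processing.
- The indicator contributes at most $\log2$.

It follows that
$$I(U;\Theta^J|\Omega')\le\sum_{h=1}^J\alpha_{h-1}(mC'-w_h+\log2).$$
Together with (8) and $\eta\le m$, this yields
$$\sum_{h=1}^Jw_h\le K(m+J).\tag{9}$$

*Most windows are wasteful.* Let $q_h=1-\alpha_h/\alpha_{h-1}$. Then
$$\sum_hq_h\le\frac{1-\alpha_J}{\alpha_J}\le K\varepsilon.$$
So, for small $\zeta$, at least half of the windows satisfy
$$q_h\le\frac{2K\varepsilon}{J}\le\frac{\varepsilon}{s}\le\Big(\frac{\varepsilon L}{n}\Big)^{1/3}=(Le^{-L})^{1/3}\le e^{-L/6}.$$

In such a window, restrict $\varphi_{hm}$ to the slots of the window. This estimate is a function of $(G_h,Y_{(h)})$. Given $\mathcal A_{h-1}$, it has more than $\beta m\ge K_1\eta$ errors with probability at most $q=e^{-L/6}$.

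We have $q\le\beta^4$ for large $n$, and $q\ge e^{-\beta m}$ because $\beta m\ge\eta\ge L$. Lemma 7 therefore gives $w_h\ge c\sqrt{mL}$.

Now (9) gives $cJ\sqrt{mL}\le K(m+J)$. For large $n$, the term $KJ$ is absorbed on the left. Using $J\ge n/(2m)$, we obtain $m^3\ge cn^2L$, that is, $m\ge cs^2L$. For small $\zeta$ this contradicts $m\le K\zeta s^2L$.

Hence $k^*H(S)<nC-\eta$. Since $C=\rho H(S)$,
$$\Delta(n,\varepsilon)>\frac{\zeta}{H(S)}\,n^{2/3}L^{1/3}.\qquad\blacksquare$$
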